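# A short proof of vortex generation in the Ginzburg–Landau heat flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalczyk and Lamy proved that the Ginzburg–Landau heat flow on the two-torus, started from a $C^1$ map with nondegenerate zeros, keeps those zeros and reaches logarithmic energy in a time of order $\ln(1/\varepsilon)$. We give a short, self-contained proof of their three main theorems. A pointwise gradient inequality reduces the system to a scalar logistic inequality for $1-|u|^2$, which has an explicit supersolution. The proof also gives a rate of convergence for the Jacobian.

## 1. Introduction

On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, let $u$ solve

$$
\partial_tu-\varepsilon^2\Delta u=(1-|u|^2)u,\qquad u(0)=u_0\in C^1(\mathbb T^2;\mathbb R^2), \tag{1}
$$

where $|u_0|+|\det\nabla u_0|\ge\alpha_0>0$. Then $u_0$ has finitely many zeros $z_1,\dots,z_N$, of degrees $d_j=\operatorname{sgn}\det\nabla u_0(z_j)$. Let $D(x)$ be the distance from $x$ to these zeros, with $D\equiv1$ if $N=0$. Set

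$$
E_\varepsilon(u)=\int_{\mathbb T^2}|\nabla u|^2+\frac{(1-|u|^2)^2}{4\varepsilon^2},
\qquad
T_\varepsilon=\ln\frac1\varepsilon-\frac12\ln\ln\frac1\varepsilon-C_0 .
$$

**Theorem.** *There are constants $C_0,C,\varepsilon_0>0$, depending only on $u_0$, such that the following hold for $0<\varepsilon<\varepsilon_0$.*

**(a) Zeros.** *For $0\le t\le T_\varepsilon$, the map $u(t)$ has exactly $N$ zeros $z_1(t),\dots,z_N(t)$. Each $z_j(t)$ is nondegenerate, has degree $d_j$, depends continuously on $t$, and satisfies*

$$
|z_j(t)-z_j|\le C\varepsilon\sqrt t\le C\varepsilon\sqrt{\ln(1/\varepsilon)}.
$$

*Moreover, $|u(T_\varepsilon,x)|\ge\frac12$ whenever $D(x)\ge C\varepsilon\sqrt{\ln(1/\varepsilon)}$.*

**(b) Energy.** *For all $t\ge T_\varepsilon$, we have $E_\varepsilon(u(t))\le C\ln(1/\varepsilon)$.*

**(c) Jacobian.** *For all $\varphi\in C^\infty(\mathbb T^2)$,*

$$
\Big|\int_{\mathbb T^2}\varphi\det\nabla u(T_\varepsilon)-\pi\sum_{j=1}^Nd_j\varphi(z_j)\Big|
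\le C\varepsilon\sqrt{\ln(1/\varepsilon)}\;\|\nabla\varphi\|_\infty .
$$

### Previous work

The theorem, with distributional convergence in place of the rate in (c), is due to Kowalczyk and Lamy [7, Theorems 1.1, 1.3 and 1.4]. We refer to the arXiv version of [7], where the factor $\pi$ is omitted from the statement of Theorem 1.4 but appears in its proof. Their work addresses a problem posed by Bethuel, Orlandi and Smets [1, Problem 5]. To my knowledge, theirs is the only proof in the literature.

Following Chen [3], they approximate $u$ by $\Phi(t,e^{\varepsilon^2t\Delta}u_0)$, where $\Phi$ is the flow of $y'=(1-|y|^2)y$. They control the remainder with a quadratic Gronwall lemma and heat-kernel gradient estimates. For (a), they track the zeros of the linear heat flow and apply a contraction argument. For (b), they localize the remainder equation on annuli and improve the remainder estimates in two further rounds. For (c), they invoke the compactness theorem and the energy lower bound of Jerrard and Soner [6].

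### What is new

The contribution of this note is a simpler proof. It estimates $u$ directly, so there is no remainder to control. It needs no nonlinear Gronwall lemma, no localization of the equation, and no Jerrard–Soner theory. The key is the inequality

$$
|\nabla u|^2\le L^2\big(1+(e^{2t}-1)(1-|u|^2)\big),
$$

where $L$ is a Lipschitz constant of $u_0$. Together with one explicit barrier, it yields the pointwise bounds (9) below, which hold on the whole torus, including the vortex cores. Part (a) then takes one use of Duhamel's formula, part (b) one integration, and part (c) Stokes' theorem. The rate in (c) is a by-product.

The underlying techniques are classical. Pointwise gradient bounds of this kind go back to Modica [8], and Ilmanen [5] propagated such a bound along the Allen–Cahn flow. Smyrnelis [9] bounded $|\nabla u|^2$ by a multiple of $1-|u|^2$ for entire stationary Ginzburg–Landau solutions. Barriers built from the reaction ODE are standard in the generation of scalar interfaces [2]. Writing the Jacobian as a curl is also standard [6]. No result from these papers is used below.

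### Conventions and standard facts

Matrices carry the Frobenius norm. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $u_0$. Put

$$
\mathcal H=\partial_t-\varepsilon^2\Delta,\qquad p=1-|u|^2\le1,
$$

and fix $L>0$ with $|\nabla u_0|\le L$.

Besides elementary properties of the winding number, we use two textbook facts (see, e.g., [4, 10]).

- The solution of (1) is global and smooth for $t>0$. Both $u$ and $\nabla u$ are continuous up to $t=0$.
- *Scalar comparison.* Let $v,w$ be continuous on $[0,T]\times\mathbb T^2$ and smooth for $t>0$. Let $F(t,x,s)$ be continuous, and locally Lipschitz in $s$ uniformly in $(t,x)$. If $\mathcal Hv\le F(t,x,v)$, $\mathcal Hw\ge F(t,x,w)$ and $v(0)\le w(0)$, then $v\le w$.

## 2. Two pointwise estimates

We have $\mathcal Hu=pu$ and $\mathcal H\partial_ku=p\,\partial_ku-2(u\cdot\partial_ku)u$. The identity $\mathcal H|f|^2=2f\cdot\mathcal Hf-2\varepsilon^2|\nabla f|^2$ therefore gives

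$$
\mathcal Hp=-2p(1-p)+2\varepsilon^2|\nabla u|^2,
\qquad
\mathcal H|\nabla u|^2\le2p\,|\nabla u|^2. \tag{2}
$$

**Lemma 1.** *For all $t\ge0$,*

$$
|\nabla u|^2\le L^2\big(1+(e^{2t}-1)p\big). \tag{3}
$$

*In particular, $|\nabla u|\le Le^t$, and $p\ge-(e^{2t}-1)^{-1}$ for $t>0$.*

*Proof.* Let $S=1+(e^{2t}-1)p$. Then $S(0)=1$, and the first part of (2) gives

$$
\mathcal HS\ge2e^{2t}p-2(e^{2t}-1)p(1-p)=2pS.
$$

By the second part of (2) and comparison, $|\nabla u|^2\le L^2S$. The last two claims follow from $0\le S\le e^{2t}$. ∎

The choice of $S$ comes from the case $\varepsilon=0$, in which $u=\sqrt S\,u_0$ exactly.

Inserting (3) into (2), we obtain a closed scalar inequality:

$$
\mathcal Hp+2p(1-p)\le2L^2\varepsilon^2\big(1+(e^{2t}-1)p\big). \tag{4}
$$

To build a supersolution, take a smooth function on $\mathbb T^2$ that equals $D^2$ near the points $z_j$ and is positive elsewhere. Nondegeneracy gives $D\lesssim|u_0|$. Hence a sufficiently small positive multiple $q$ of this function satisfies, for some $c>0$,

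$$
cD^2\le q\le\min(1,|u_0|^2),\qquad|\nabla q|^2\le q,\qquad|\Delta q|\le1. \tag{5}
$$

Define

$$
b(t,x)=\frac1{1+e^{2t}q(x)},\qquad\theta(t)=\varepsilon^2te^{2t},\qquad K=3+6L^2.
$$

By (5), we have $\frac12e^{-2t}\le b\le1$ and

$$
\partial_tb=-2b(1-b),\qquad
\Delta b=-e^{2t}b^2\Delta q+2e^{4t}b^3|\nabla q|^2\le3e^{2t}b. \tag{6}
$$

**Lemma 2.** *As long as $K\theta(t)\le\frac12$,*

$$
p\le\frac b{1-K\theta}\le2b. \tag{7}
$$

*Proof.* Let $\lambda=(1-K\theta)^{-1}\ge1$ and $w=\lambda b$. Since $\theta'=2\theta+\varepsilon^2e^{2t}$,

$$
\lambda'=2\lambda(\lambda-1)+K\varepsilon^2e^{2t}\lambda^2.
$$

Using (6), then $b\le1\le\lambda$, and finally $1\le2e^{2t}w$, we get

$$
\begin{aligned}
\mathcal Hw+2w(1-w)
&=\lambda'b-2\lambda(\lambda-1)b^2-\varepsilon^2\lambda\Delta b\\
&\ge(K-3)\varepsilon^2e^{2t}w=6L^2\varepsilon^2e^{2t}w\\
&\ge2L^2\varepsilon^2\big(1+(e^{2t}-1)w\big).
\end{aligned}
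$$

Thus $w$ is a supersolution of (4). Also $p(0)\le1-q\le(1+q)^{-1}=w(0)$. Comparison gives $p\le w$. ∎

From now on we require $Ke^{-2C_0}\le\frac12$. One more condition on $C_0$, also depending only on $u_0$, is imposed in Section 3. We take $\varepsilon$ small after fixing $C_0$, so that in particular $1\le T_\varepsilon\le\ln(1/\varepsilon)$. Then

$$
\theta(t)\le e^{-2C_0}\quad\text{for }0\le t\le T_\varepsilon,
\qquad
\ell:=e^{-T_\varepsilon}=e^{C_0}\varepsilon\sqrt{\ln(1/\varepsilon)}. \tag{8}
$$

Hence (7) holds on $[0,T_\varepsilon]$. For $1\le t\le T_\varepsilon$, the two lemmas give

$$
|\nabla u|^2\le L^2(1+2e^{2t}b)\le4L^2e^{2t}b,
\qquad
-4b\le-2e^{-2t}\le p\le2b.
$$

Since $q\ge cD^2$, we conclude that

$$
\boxed{\;|\nabla u|^2\lesssim\frac1{\ell^2+D^2},\qquad
\big|1-|u|^2\big|\lesssim\frac{\ell^2}{\ell^2+D^2}\qquad\text{at }t=T_\varepsilon.\;} \tag{9}
$$

In particular, there is $M\ge1$, depending only on $u_0$, such that

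$$
|u(T_\varepsilon)|\ge\tfrac12\quad\text{on }\{D\ge M\ell\}. \tag{10}
$$

This is the last assertion of (a).

## 3. The zeros: proof of (a)

Let $0\le t\le T_\varepsilon$.

**Location.** If $u(t,x)=0$, then $p(t,x)=1$, and (7) gives

$$
1+e^{2t}q(x)\le(1-K\theta)^{-1}\le1+2K\theta.
$$

Thus $q(x)\le2K\varepsilon^2t$, and so

$$
D(x)\le R\varepsilon\sqrt t,\qquad R:=\sqrt{2K/c}. \tag{11}
$$

Note that $R$ does not depend on $C_0$. If $N=0$, then (11) excludes all zeros for small $\varepsilon$, and we are done. Assume $N\ge1$.

**Existence.** Fix $r_0>0$ so that the closed discs $\overline B(z_j,r_0)$ are embedded and disjoint. For small $\varepsilon$, (11) shows that $u$ does not vanish on their boundaries during $[0,T_\varepsilon]$. The winding number of $u(t)$ on $\partial B(z_j,r_0)$ therefore stays equal to $d_j\ne0$. So $u(t)$ has a zero in $B(z_j,r_0)$.

**Uniqueness.** By (11), it suffices to show that $u(t)$ is injective on

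$$
V_j=\overline B(z_j,R\varepsilon\sqrt t).
$$

Regard all functions as periodic on $\mathbb R^2$, and let $P_t=e^{\varepsilon^2t\Delta}$. This is convolution with a centered Gaussian probability density of second moment $4\varepsilon^2t$.

Since $\mathcal H|u|^2\le2|u|^2$, comparison gives $|u(s)|^2\le e^{2s}P_s(|u_0|^2)$. Moreover,

$$
\mathcal H(e^{-t}\nabla u)=-e^{-t}\nabla(|u|^2u),
$$

and by Lemma 1 the right side has norm at most $3L|u|^2$. Duhamel's formula gives the pointwise bound

$$
|e^{-t}\nabla u(t)-P_t\nabla u_0|
\le3L\int_0^tP_{t-s}\big(|u(s)|^2\big)\,ds
\le\tfrac32Le^{2t}P_t\big(|u_0|^2\big).
$$

Since $|u_0(y)|\le L|y-z_j|$, we have $P_t(|u_0|^2)(x)\le L^2(|x-z_j|^2+4\varepsilon^2t)$. Therefore

$$
|e^{-t}\nabla u(t)-P_t\nabla u_0|\le\tfrac32L^3(R^2+4)\,\theta(t)\quad\text{on }V_j. \tag{12}
$$

Let $A_j=\nabla u_0(z_j)$, and choose $\sigma>0$ with $|A_j\xi|\ge\sigma|\xi|$ for all $j$ and $\xi$. By (8), we can fix $C_0$ so large that the right side of (12) is at most $\sigma/4$.

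Next, $\nabla u_0$ is uniformly continuous and $\varepsilon^2T_\varepsilon\to0$. So for small $\varepsilon$ we have $|P_t\nabla u_0-A_j|\le\sigma/4$ on $V_j$, for all $t\le T_\varepsilon$. Hence

$$
|e^{-t}\nabla u(t)-A_j|\le\sigma/2\quad\text{on }V_j.
$$

Thus $\nabla u(t)$ is invertible on $V_j$. Integrating along segments gives

$$
|u(t,x)-u(t,y)|\ge\tfrac\sigma2e^t|x-y|\qquad\text{for }x,y\in V_j.
$$

So $u(t)$ has exactly one zero $z_j(t)$ in each $B(z_j,r_0)$, and no other zeros. This zero lies in $V_j$ and is nondegenerate. Its degree is the winding number $d_j$. Finally, $t\mapsto z_j(t)$ is continuous because its graph is compact: it is the zero set of $u$ in $[0,T_\varepsilon]\times\overline B(z_j,r_0)$. ∎

## 4. The energy: proof of (b)

If $N\ge1$, integrate (9) in polar coordinates around the nearest $z_j$. By (8),

$$
E_\varepsilon(u(T_\varepsilon))
\lesssim\int_0^1\Big(\frac1{\ell^2+r^2}+\frac{\ell^4}{\varepsilon^2(\ell^2+r^2)^2}\Big)r\,dr
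\le\frac12\ln(1+\ell^{-2})+\frac{\ell^2}{2\varepsilon^2}
\lesssim\ln\frac1\varepsilon.
$$

If $N=0$, then (9) gives $E_\varepsilon(u(T_\varepsilon))\lesssim1+\ell^4/\varepsilon^2\lesssim1$.

For later times, let

$$
\widetilde E_\varepsilon(u)=\int_{\mathbb T^2}\frac12|\nabla u|^2+\frac{p^2}{4\varepsilon^2}.
$$

By (1), $\frac d{dt}\widetilde E_\varepsilon(u)=-\varepsilon^{-2}\int|\partial_tu|^2\le0$. Since $\widetilde E_\varepsilon\le E_\varepsilon\le2\widetilde E_\varepsilon$, we get $E_\varepsilon(u(t))\le2E_\varepsilon(u(T_\varepsilon))$ for all $t\ge T_\varepsilon$. ∎

## 5. The Jacobian: proof of (c)

Write $u$ for $u(T_\varepsilon)$, and take $\varepsilon$ so small that $M\ell<r_0$ (or $M\ell<1$ if $N=0$). Set

$$
B_j=B(z_j,M\ell),\qquad\Omega=\mathbb T^2\setminus\bigcup_jB_j,\qquad\beta=u^1\,du^2-u^2\,du^1.
$$

Then $d\beta=2\det\nabla u\;dx^1\wedge dx^2$ and $|\beta|\le|u||\nabla u|$.

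By (10), the angle form $\omega=\beta/|u|^2$ is smooth and closed on $\Omega$. By (a), $\int_{\partial B_j}\omega=2\pi d_j$, with counterclockwise orientation. On $\Omega$ we have $\beta-\omega=-p\,\omega$ and $|\omega|\le2|\nabla u|$. So (9), which also gives $|u|\lesssim1$, yields

$$
\int_{B_j}|\beta|\lesssim\ell,\qquad
\int_\Omega|\beta-\omega|\lesssim\int_\Omega\frac{\ell^2}{D^3}\lesssim\ell,\qquad
\int_{\partial B_j}|\omega|\lesssim1.
$$

Apply Stokes' theorem on $\mathbb T^2$ and then on $\Omega$:

$$
\begin{aligned}
2\int_{\mathbb T^2}\varphi\det\nabla u
=-\int_{\mathbb T^2}d\varphi\wedge\beta
&=-\int_\Omega d\varphi\wedge\omega+O(\ell\|\nabla\varphi\|_\infty)\\
&=\sum_j\int_{\partial B_j}\varphi\,\omega+O(\ell\|\nabla\varphi\|_\infty)\\
&=2\pi\sum_jd_j\varphi(z_j)+O(\ell\|\nabla\varphi\|_\infty).
\end{aligned}
$$

The last step uses $|\varphi-\varphi(z_j)|\le M\ell\|\nabla\varphi\|_\infty$ on $\partial B_j$. Since $\ell=e^{C_0}\varepsilon\sqrt{\ln(1/\varepsilon)}$, this proves (c) and completes the proof of the theorem. ∎

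## References

1. F. Bethuel, G. Orlandi and D. Smets, *On the Cauchy problem for phase and vortices in the parabolic Ginzburg–Landau equation*, in Singularities in PDE and the Calculus of Variations, Amer. Math. Soc., 2008, 11–31.
2. X. Chen, *Generation and propagation of interfaces for reaction-diffusion equations*, J. Differential Equations 96 (1992), 116–141.
3. X. Chen, *Generation, propagation, and annihilation of metastable patterns*, J. Differential Equations 206 (2004), 399–437.
4. A. Friedman, *Partial Differential Equations of Parabolic Type*, Prentice-Hall, 1964.
5. T. Ilmanen, *Convergence of the Allen–Cahn equation to Brakke's motion by mean curvature*, J. Differential Geom. 38 (1993), 417–461.
6. R. L. Jerrard and H. M. Soner, *The Jacobian and the Ginzburg–Landau energy*, Calc. Var. Partial Differential Equations 14 (2002), 151–191.
7. M. Kowalczyk and X. Lamy, *Generation of vortices in the Ginzburg–Landau heat flow*, Ann. Inst. H. Poincaré Anal. Non Linéaire 41 (2024), 1509–1526; arXiv:2211.15773.
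8. L. Modica, *A gradient bound and a Liouville theorem for nonlinear Poisson equations*, Comm. Pure Appl. Math. 38 (1985), 679–684.
9. P. Smyrnelis, *Gradient estimates for semilinear elliptic systems and other related results*, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015), 1313–1330; arXiv:1401.4847.
10. M. E. Taylor, *Partial Differential Equations III: Nonlinear Equations*, Springer, 1996, Chapter 15.
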